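\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{re}[thm]{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\bQ}{\underline{Q}}
\newcommand{\aQ}{\widetilde{Q}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SR}{SR}

\begin{document}

\title[Kronecker powers of generic tensors]{Border subrank of Kronecker
powers via derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For fixed $N<d/2$ and $n\to\infty$, we prove that the $N$-th Kronecker
power of a general tensor in $(\CC^n)^{\otimes d}$ has border subrank at
most $n^{N^2/(d-N)+o(1)}$, although its slice rank and geometric rank are
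$n^N$. So no number of copies independent of $d$ closes the gap between
subrank and these parameters. The proof differentiates a degeneration with
respect to the entries of the tensor, and replaces the copies one at a time
by sparse tensors. We also answer two questions of Biaggi, Chang, Draisma
and Rupniewski: the tensors of maximal border subrank form a locus of
dimension $(1-1/d)n^d+\cO(n^{d-1})$, and a tensor of border subrank $m$ can
have Hilbert-Mumford subrank $\cO(m^{1/(d-1)})$.
\end{abstract}

\maketitle

\section{Introduction and main theorem}\label{sec:Intro}

\subsection*{Introduction}
Strassen \cite{Str87,Str88} measures the value of a tensor by the size of
the largest unit tensor that can be extracted from it. For one copy of a
general tensor in $(\CC^n)^{\otimes d}$, this value is understood. Derksen,
Makam and Zuiddam \cite{DMZ} found that the subrank is
$\Theta(n^{1/(d-1)})$, its exact value was computed in \cite{PSS}, and
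Biaggi, Chang, Draisma and Rupniewski \cite{BCDR} proved that allowing
limits changes it by at most a constant factor. Later work treats symmetric
tensors \cite{BDNS} and structure tensors of algebras \cite{CGZ}.

In the applications, however, whether to fast matrix multiplication or to
entanglement distillation, one acts on several copies of a tensor at once.
The relevant quantity is then the subrank of a Kronecker power, and the
results above do not bound it from above. They are proved by showing that
the tensors of large (border) subrank lie in a proper subvariety, whereas
Kronecker powers are very special tensors. The other standard upper bounds,
such as slice rank \cite{ST}, geometric rank \cite{KMZ} and the quantum
functionals \cite{CVZ}, take their largest possible value on the powers of
a general tensor.

In this paper we give what is, as far as we know, the first polynomial
improvement on the trivial upper bound for such powers. It holds as long as
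the number of copies is less than $d/2$. We do not determine the generic
\emph{asymptotic} subrank, where the number of copies tends to infinity for
fixed $d$, and we do not decide whether it is smaller than $n$.

\subsection*{(Border) subrank}
Let $d\geq3$ and let $K$ be an algebraically closed field. A tensor $S$ is
a \emph{restriction} of $T\in V_1\otimes\cdots\otimes V_d$ if
$S=(A_1\otimes\cdots\otimes A_d)T$ for linear maps $A_i$, and a
\emph{degeneration} of $T$ if it lies in the Zariski closure of the set of
restrictions. The latter is equivalent to the existence of matrices $A_i$
over the Laurent series field $K((t))$ with
\begin{equation}\label{eq:Degeneration}
(A_1\otimes\cdots\otimes A_d)T=S+\cO(t),
\end{equation}
where $\cO(t)$ stands for a tensor with entries in $tK[[t]]$; see
\cite{Str87}. Write $I_r:=\sum_{j=1}^r e_j^{\otimes d}$. The \emph{subrank}
$Q(T)$ and the \emph{border subrank} $\bQ(T)$ are the largest $r$ such that
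$I_r$ is a restriction, respectively a degeneration, of $T$.

The \emph{Kronecker product} $T\boxtimes T'$ is $T\otimes T'$, viewed as a
tensor of order $d$ in $\bigotimes_i(V_i\otimes V_i')$. The
\emph{asymptotic subrank} is
$\aQ(T):=\lim_{M\to\infty}Q(T^{\boxtimes M})^{1/M}$.

\subsection*{Kronecker powers of generic tensors}

\begin{thm}[Main Theorem]\label{thm:Main}
Fix $d\geq3$ and $1\leq N\leq d/2$. For $T$ in a dense open subset of
$(\CC^n)^{\otimes d}$ we have, for $n\to\infty$,
\[
n^{\frac{N}{d-N}-o(1)}\ \leq\ Q(T^{\boxtimes N})\ \leq\
\bQ(T^{\boxtimes N})\ =\
\cO\Bigl(n^{\frac{N^2}{d-N}}\,(\log n)^{\frac{dN}{d-N}}\Bigr).
\]
\end{thm}

The main content is the upper bound, which is a polynomial improvement on
$n^N$ whenever $N<d/2$. The lower bound follows quickly from a theorem of
Vrana and Christandl \cite{VC}. It shows that for $N\geq2$ the power
$T^{\boxtimes N}$ is polynomially more valuable than a general tensor of
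the same format, whose border subrank is $\Theta(n^{N/(d-1)})$.

The upper bound cannot be obtained from any Zariski lower semicontinuous
parameter that is at least the subrank. Indeed, specialising $T$ to $I_n$
shows that such a parameter is at least $n^N$ on $T^{\boxtimes N}$ for
general $T$. This applies to slice rank \cite{ST} and geometric rank
\cite{KMZ}. Taking $d>N_0(1+1/\epsilon)$ in the Main Theorem, we therefore
obtain the following.

\begin{cor}\label{cor:Gap}
For every $N_0$ and every $0<\epsilon<1$ there is an order $d$ such that,
for all large $n$, a general $T\in(\CC^n)^{\otimes d}$ satisfies
$\bQ(T^{\boxtimes N})\leq n^{\epsilon N}$ for all $N\leq N_0$, while each
of these powers has slice rank and geometric rank $n^N$.
\end{cor}

We derive the Main Theorem from a structural result that holds for all $d$,
all $N$ and all degenerations. Call $T\in(\CC^n)^{\otimes d}$ \emph{very
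general} if its entries are algebraically independent over $\QQ$. Say that
a degeneration \eqref{eq:Degeneration} \emph{uses at most $c$ parameters}
if the entries of $A_1,\ldots,A_d$ and of $S$ generate a subfield of
$\CC((t))$ of transcendence degree at most $c$ over $\QQ$. Thus a matrix
entry costs at most one parameter, even though it has infinitely many
coefficients. Finally, define the \emph{hyperbolic cross}
\[ H_c:=\{(j_1,\ldots,j_d)\in[n]^d\mid j_1j_2\cdots j_d\leq c\}. \]

\begin{thm}\label{thm:Compression}
Let $T\in(\CC^n)^{\otimes d}$ be very general, let $N,c\geq1$, and suppose
that $T^{\boxtimes N}$ degenerates to $S$ using at most $c$ parameters.
Then there are tensors $h_1,\ldots,h_N$ over $\CC[[t]]$, with $h_k$
supported on $H_{2^{k-1}c}$, such that some sum of $N!$ restrictions of
$h_1\boxtimes\cdots\boxtimes h_N$ over $\CC((t))$ equals $S+\cO(t)$.
Moreover,
\begin{equation}\label{eq:Value}
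\aQ(S)\leq N!\,(1+\ln n)^N\bigl(2^{(N-1)/2}c\bigr)^{N/d}.
\end{equation}
\end{thm}

For $d=3$, the Main Theorem only concerns $N=1$, but
Theorem~\ref{thm:Compression} says more. A general tensor of order three
has asymptotic subrank at least $n^{2/3}$ \cite{Str88}. A natural way to
try to raise the exponent is to degenerate the tensor to a \emph{tight}
one, since Strassen \cite{Str91} gave a formula for the asymptotic subrank
of tight tensors. In suitable bases, a tight tensor has at most $n^2$
nonzero entries, so the next result rules this out.

\begin{cor}\label{cor:Three}
Let $T\in(\CC^n)^{\otimes3}$ be very general.
\begin{enumerate}
\item If $S\in(\CC^n)^{\otimes3}$ is a degeneration of $T$ with at most $e$
nonzero entries, then $\aQ(S)\leq(1+\ln n)(3n^2+e)^{1/3}$.
\item For fixed $N$ and $\delta>0$, a degeneration of $T^{\boxtimes N}$ to
a unit tensor of size at least $n^{(2/3+\delta)N}$ needs at least
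$n^{2+3\delta-o(1)}$ parameters.
\end{enumerate}
\end{cor}

For comparison with (2), arbitrary endomorphisms of the individual copies,
followed by joint maps with entries in $\QQ(t)$, use at most $3Nn^2+1$
parameters.

\subsection*{Two questions on a single copy}
Our other two results hold over any algebraically closed field $K$. They
answer the first and the third question at the end of \cite{BCDR}.

Let $X_{\geq r}\subseteq(K^n)^{\otimes d}$ be the set of tensors of border
subrank at least $r$; it is constructible \cite{BCDR}. For $d=3$, Chang
\cite{Chang} proved that $\dim X_{\geq n}\geq(\frac23-o(1))n^3$. The upper
bound in \cite{BCDR} is $(\frac{26}{27}+o(1))n^3$, and that paper asks for
the true coefficient. We show that it is $\frac23$.

\begin{thm}\label{thm:Dimension}
For $d\geq3$ and $1\leq r\leq n$ we have
\[
n^d-\sum_{k=1}^r k^{d-1}\ \leq\ \dim X_{\geq r}\ \leq\
n^d-\frac{r^d}{d}+2dn^2.
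\]
In particular, $\dim X_{\geq n}=(1-1/d)n^d+\cO(n^{d-1})$ for fixed $d$.
\end{thm}

The \emph{Hilbert-Mumford subrank} of $T$ is the largest $r$ for which
$\lim_{t\to0}\lambda(t)\cdot T$ is a unit tensor of size $r$, for some
one-parameter subgroup $\lambda:\Gm\to\prod_i\GL(V_i)$. It is asked in
\cite{BCDR} whether this can differ from the border subrank.

\begin{thm}\label{thm:HM}
For $d\geq3$ and $m\geq1$ there is a tensor in
$K^{2m}\otimes K^{2m}\otimes(K^m)^{\otimes(d-2)}$ of border subrank $m$
whose Hilbert-Mumford subrank is at most $2d\,((d+2)m)^{1/(d-1)}$.
\end{thm}

For $d=3$ this quadratic gap has the largest possible order, because border
subrank is at most geometric rank \cite{KMZ}, which is at most quadratic in
the subrank \cite{CY}.

\subsection*{Proof sketch}
Write a degeneration of $T^{\boxtimes N}$ as $\Phi(T,\ldots,T)=S+\cO(t)$,
with $\Phi$ symmetric and multilinear. As $T$ is very general, this
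identity can be differentiated in the direction of any tensor $v$.
Requiring that the derivative of each parameter vanishes imposes at most
$c$ linear conditions on $v$. This is true regardless of the order of the
degeneration, provided that we allow the entries of $v$ to be power series.
For such $v$ we get $\Phi(v,T,\ldots,T)=\cO(t)$, so the first copy of $T$
can be replaced by $T-v$. A shifting lemma, proved in
\S\ref{sec:Crosses}, lets us choose $v$ such that $T-v$ is supported on
$H_c$ in suitable bases. In \S\ref{sec:Derivations} we add the entries of
$T-v$ to the parameters and repeat. The Main Theorem follows in
\S\ref{sec:Proof}, because tensors supported on hyperbolic crosses have
small slice rank.

Theorems~\ref{thm:Dimension} and~\ref{thm:HM} are proved in
\S\ref{sec:Dimension} and \S\ref{sec:HM}, by refining the dimension count
of \cite{BCDR}.

\section{Hyperbolic crosses}\label{sec:Crosses}

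Set $W:=(\CC^n)^{\otimes d}$. For $P\subseteq[n]^d$, let $W_P$ be the space
of tensors supported on $P$. If $P$ is downward closed in the componentwise
order, then each $j\in P$ lies above $j_1\cdots j_d$ elements of $P$, so
$P\subseteq H_{|P|}$.

The following lemma is a multilinear form of the Borel-fixedness of generic
initial spaces \cite[\S15.9]{Eisenbud}. We include the standard argument.

\begin{lm}\label{lm:Shift}
Let $\Lambda\subseteq W$ be a subspace of codimension at most $c$. Then
there are $g\in\GL_n(\QQ)^d$ and a downward closed set $P\subseteq[n]^d$
with $|P|\leq c$ such that $\Lambda+gW_P=W$.
\end{lm}

\begin{proof}
Order $[n]^d$ lexicographically. For $g\in\GL_n(\CC)^d$, let $w_j(g)$ be
the class of $g(e_{j_1}\otimes\cdots\otimes e_{j_d})$ in $W/\Lambda$. Let
$P(g)$ be the set of $j$ for which $w_j(g)$ is not in the span of the
$w_{j'}(g)$ with $j'<j$. Then $P(g)$ indexes a basis of $W/\Lambda$.

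There is a dense open set $\Omega$ of elements $g$ on which the span of
each initial segment has maximal dimension. On $\Omega$, the set $P(g)=P$
is constant. After shrinking $\Omega$, we may assume that it is stable
under permuting the columns of each $g_i$. It contains a rational point, so
it remains to show that $P$ is downward closed.

Let $j\notin P$ with $j_i<n$, and let $j^+$ be obtained from $j$ by
increasing $j_i$ by one. Let $\tau$ be the permutation of $[n]^d$ that
exchanges the values $j_i$ and $j_i+1$ in position $i$. Take $g\in\Omega$,
and apply the definition of $P$ to $g$ with the corresponding two columns
exchanged. We find that $w_{j^+}(g)$ lies in the span of the
$w_{\tau j'}(g)$ with $j'<j$. For each such $j'$, let $p$ be the first
position where $j'$ and $j$ differ. In each of the cases $p<i$, $p=i$ and
$p>i$, the tuple $\tau j'$ agrees with $j^+$ before position $p$ and is
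smaller in position $p$. Hence $\tau j'<j^+$, and $j^+\notin P$.
\end{proof}

Regard a tensor over any field as a multilinear form on the dual spaces.
Its \emph{slice rank} $\SR$ is the least total codimension of subspaces
$Y_i\subseteq V_i^*$ such that the form vanishes on
$Y_1\times\cdots\times Y_d$. Slice rank is subadditive, it does not
increase under restriction, and $\SR(I_r)=r$ \cite{ST}. In particular, it
bounds the subrank from above.

Write $L:=\CC((t))$ and $R:=\CC[[t]]$. If $Y$ is an $L$-subspace of $L^a$,
then $R^a/(Y\cap R^a)$ is torsion-free, so $Y\cap R^a$ is a direct summand
of $R^a$. Its reduction modulo $t$ is therefore a subspace of $\CC^a$ of
the same codimension as $Y$. Applying this to the spaces $Y_i$ gives
\begin{equation}\label{eq:Limit}
S'=S+\cO(t)\quad\Longrightarrow\quad\SR(S)\leq\SR_L(S').
\end{equation}

\begin{lm}\label{lm:Slice}
For $k=1,\ldots,\ell$, let $h_k\in(L^n)^{\otimes d}$ be supported on
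$H_{c_k}$. Then
\[
\SR_L(h_1\boxtimes\cdots\boxtimes h_\ell)\leq
d\,(1+\ln n)^\ell\,(c_1\cdots c_\ell)^{1/d}.
\]
\end{lm}

\begin{proof}
The basis of each factor of the product is indexed by $[n]^\ell$. For
$a\in[n]^\ell$ write $\pi(a)$ for the product of its entries, and set
$x:=(c_1\cdots c_\ell)^{1/d}$. Every position $(a_1,\ldots,a_d)$ in the
support satisfies $\prod_i\pi(a_i)\leq x^d$, so $\pi(a_i)\leq x$ for some
$i$. The support is thus covered by the slices with $\pi(a)\leq x$, and in
each of the $d$ directions their number is at most
\[
\sum_{a\in[n]^\ell}\frac{x}{\pi(a)}
=x\Bigl(1+\frac12+\cdots+\frac1n\Bigr)^\ell\leq x(1+\ln n)^\ell.\qedhere
\]
\end{proof}

\section{Differentiating a degeneration}\label{sec:Derivations}

Let $T=(T_j)_{j\in[n]^d}\in W$ be very general, and write
$W_R:=R\otimes W$ and $W_L:=L\otimes W$. Extend the $T_j$ to a
transcendence basis of $\CC$ over $\QQ$. In characteristic zero,
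derivations extend uniquely along algebraic field extensions. Hence there
are derivations $\partial_j$ of the field $\CC$ with
$\partial_jT_{j'}=\delta_{jj'}$. Acting on the coefficients of a Laurent
series, each $\partial_j$ becomes a derivation of $L$ that preserves $R$
and $tR$. For $v\in W_L$ we define
\[ D_v:=\sum_{j\in[n]^d}v_j\partial_j. \]
This is again a derivation of $L$, and we apply it to tensors entrywise.
We have $D_vT=v$, and $D_v(tR)\subseteq tR$ whenever $v\in W_R$.

\begin{prop}\label{prop:Split}
Let $F\subseteq L$ be a subfield of transcendence degree at most $c$ over
$\QQ$. Then we can write
\[ T=v+gh\quad\text{with } v,h\in W_R\text{ and }g\in\GL_n(\QQ)^d, \]
where $D_v$ vanishes on $F$, and $h$ is supported on a downward closed set
of size at most $c$.
\end{prop}

\begin{proof}
A derivation of $L$ vanishes on $F$ if and only if it vanishes on a
transcendence basis of $F$. For fixed $f$, the map $v\mapsto D_vf$ is
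$L$-linear. So $\Lambda:=\{v\in W_L\mid D_vF=0\}$ is an $L$-subspace of
codimension at most $c$, and the reduction $\overline\Lambda\subseteq W$ of
$\Lambda\cap W_R$ also has codimension at most $c$. Lemma~\ref{lm:Shift}
gives $g$ and $P$ with $\overline\Lambda+gW_P=W$. By Nakayama's lemma,
\[ (\Lambda\cap W_R)+g(R\otimes W_P)=W_R, \]
and we decompose $T$ accordingly.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Compression}]
Let $A=A_1\otimes\cdots\otimes A_d$ satisfy $AT^{\boxtimes N}=S+\cO(t)$,
where the entries of the $A_i$ and of $S$ generate a field $F_0\subseteq L$
of transcendence degree at most $c$. Define a symmetric $N$-linear map on
$W_L$ by
\[
\Phi(w_1,\ldots,w_N):=\frac1{N!}\sum_{\sigma\in\mathfrak S_N}
A\bigl(w_{\sigma(1)}\boxtimes\cdots\boxtimes w_{\sigma(N)}\bigr).
\]
Its coefficients in the standard bases lie in $F_0$.

By induction on $k=0,\ldots,N$, we construct a field
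$F_0\subseteq F_k\subseteq L$ of transcendence degree at most $2^kc$ and
tensors $u_1,\ldots,u_k$ with entries in $F_k$ such that
\begin{equation}\label{eq:Induction}
\Phi(u_1,\ldots,u_k,T,\ldots,T)=S+\cO(t).
\end{equation}
For $k=0$ this is the hypothesis. Suppose that it holds for some $k<N$.
Apply Proposition~\ref{prop:Split} to $F_k$, and write $T=v+u_{k+1}$ with
$u_{k+1}=g_{k+1}h_{k+1}$. The tensor $h_{k+1}$ has at most $2^kc$ nonzero
entries and is supported on $H_{2^kc}$.

The derivation $D_v$ vanishes on the coefficients of $\Phi$ and on the
entries of $u_1,\ldots,u_k$ and $S$, and it preserves $tR$. Applying it to
\eqref{eq:Induction}, the Leibniz rule and the symmetry of $\Phi$ give
\[ (N-k)\,\Phi(u_1,\ldots,u_k,v,T,\ldots,T)=\cO(t). \]
We divide by $N-k$ and subtract the result from \eqref{eq:Induction}. This
yields \eqref{eq:Induction} for $k+1$. Let $F_{k+1}$ be generated by $F_k$
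and the entries of $h_{k+1}$. Its transcendence degree is at most
$2^{k+1}c$, and it contains the entries of $u_{k+1}$ because $g_{k+1}$ is
rational. This completes the induction.

For $k=N$ we obtain $S':=\Phi(u_1,\ldots,u_N)=S+\cO(t)$. Each of the $N!$
terms of $S'$ arises from $h_1\boxtimes\cdots\boxtimes h_N$ by applying the
$g_k$, permuting the $N$ copies of $L^n$ within each factor, and applying
$A/N!$. So each term is a restriction of this product, which is the first
assertion.

Consequently, $(S')^{\boxtimes M}=S^{\boxtimes M}+\cO(t)$ is a sum of
$(N!)^M$ restrictions of $(h_1\boxtimes\cdots\boxtimes h_N)^{\boxtimes M}$.
By \eqref{eq:Limit} and Lemma~\ref{lm:Slice} with $\ell=NM$,
\[
Q(S^{\boxtimes M})\leq\SR(S^{\boxtimes M})\leq
d\,\Bigl(N!\,(1+\ln n)^N\bigl(2^{N(N-1)/2}c^N\bigr)^{1/d}\Bigr)^M.
\]
Taking $M$-th roots and letting $M\to\infty$ proves \eqref{eq:Value}.
\end{proof}

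\section{Proof of the main theorem}\label{sec:Proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:Main}]
The loci of tensors of given border subrank are constructible \cite{BCDR},
and so are their preimages under the morphism $T\mapsto T^{\boxtimes N}$.
Hence $\bQ(T^{\boxtimes N})$ has a constant value $r\geq1$ on a dense open
subset of $W$. This subset contains a very general $T$, since it is not
covered by countably many hypersurfaces.

A degeneration of $T^{\boxtimes N}$ to $I_r$ is given by $d$ matrices of
size $r\times n^N$, and $I_r$ has rational entries. So it uses at most
$c=drn^N$ parameters, and \eqref{eq:Value} gives
\[ r\leq N!\,(1+\ln n)^N\bigl(2^{(N-1)/2}drn^N\bigr)^{N/d}. \]
Equivalently,
\[
r^{d-N}\leq(N!)^d\,2^{N(N-1)/2}\,d^N\,(1+\ln n)^{dN}\,n^{N^2}.\qedhere
\]
\end{proof}

\begin{re}
For $N=1$ the logarithm can be omitted, because $H_c$ is covered by at most
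$dc^{1/d}$ slices. This gives $r\leq d(drn)^{1/d}$, and hence a new proof,
over $\CC$, of the bound $\cO(n^{1/(d-1)})$ from \cite{BCDR}.
\end{re}

For a graph $\Gamma$ on the vertex set $[d]$ with edge set $E$, and for an
integer $b\geq1$, define
\[
T_\Gamma(b):=\sum_{y\in[b]^E}e_{y|_{E_1}}\otimes\cdots\otimes e_{y|_{E_d}},
\]
where $E_i$ is the set of edges at $i$. Vrana and Christandl \cite{VC}
proved that $\aQ(T_\Gamma(2))=2^\kappa$ if $\Gamma$ is connected with
edge-connectivity $\kappa$.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:Main}]
Let $b$ be the largest power of $2$ with $b^{d-N}\leq n$, and let
$k\in[N]$. Project the factors of $T$ in $[N]\setminus\{k\}$ to their first
coordinate, and the factors $N+1,\ldots,d$ to their first $b$ coordinates.
The result can be viewed as an $n\times b^{d-N}$ matrix, which for general
$T$ has rank $b^{d-N}$. A linear map on factor $k$ turns it into the
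identity matrix. So $T$ restricts to $T_{\Gamma_k}(b)$, where $\Gamma_k$ is
the star with centre $k$ and leaves $N+1,\ldots,d$.

Taking the product over $k$, we see that $T^{\boxtimes N}$ restricts to
$T_\Gamma(b)\cong T_\Gamma(2)^{\boxtimes\log_2b}$, where $\Gamma$ is the
complete bipartite graph $K_{N,d-N}$. As $N\leq d-N$, this graph has
edge-connectivity $N$. Hence
$Q(T^{\boxtimes N})\geq b^{N-o(1)}=n^{N/(d-N)-o(1)}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Three}]
In (1), the degeneration uses at most $3n^2+e$ parameters, and we apply
\eqref{eq:Value} with $N=1$. In (2), \eqref{eq:Value} gives
$n^{2/3+\delta}=\cO(c^{1/3}\log n)$.
\end{proof}

\section{The dimension of the border subrank loci}\label{sec:Dimension}

From now on, $K$ is any algebraically closed field. In this section,
$G:=\GL_n(K)^d$ acts on $V:=(K^n)^{\otimes d}$. In \cite{BCDR}, the set $P$
in the next lemma is shown to contain a cube with $\lfloor r/d\rfloor^d$
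elements. We count all of $P$ by averaging over cyclic shifts, in the
spirit of Katona's circle method \cite{Katona}.

\begin{lm}\label{lm:Cyclic}
Let $a_{ij}$ be integers for $i\in[d]$ and $j\in[n]$, and set
\[ P:=\{(j_1,\ldots,j_d)\in[n]^d\mid a_{1j_1}+\cdots+a_{dj_d}\leq0\}. \]
If some $S\in G\cdot I_r$ is supported on $P$, then $|P|\geq r^d/d$.
\end{lm}

\begin{proof}
The tensor $S$ is a unit tensor in $U_1\otimes\cdots\otimes U_d$ for
certain $r$-dimensional subspaces $U_i\subseteq K^n$. Choose sets
$J_i\subseteq[n]$ of size $r$ such that the coordinate projections
$U_i\to K^{J_i}$ are isomorphisms. The image $S'$ of $S$ is a unit tensor
of size $r$, and its support $\Sigma$ is contained in
$P\cap(J_1\times\cdots\times J_d)$.

We first recall why $\Sigma$ carries a probability measure $\mu$ whose
$i$-th marginal is uniform on $J_i$ for every $i$. If not, then by
separation of convex sets there are real numbers $b_{ij}$ with
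$\sum_{j\in J_i}b_{ij}=0$ for each $i$, and with $\sum_ib_{ij_i}\geq1$ on
$\Sigma$. Give a string in $J_i^M$ the sum of the weights $b_{ij}$ of its
entries. The support of $(S')^{\boxtimes M}$ is then covered by the slices
whose strings have weight at least $M/d$. By the law of large numbers,
there are $o(r^M)$ such strings. This contradicts
$\SR((S')^{\boxtimes M})=r^M$.

Now draw $p^{(s)}$, for $s\in\ZZ/d\ZZ$, independently from $\mu$, and set
\[
q^{(s)}:=\bigl(p^{(s+1)}_1,\,p^{(s+2)}_2,\,\ldots,\,p^{(s+d)}_d\bigr).
\]
Each $q^{(s)}$ is uniformly distributed on $J_1\times\cdots\times J_d$.
Together, the $q^{(s)}$ use each coordinate of each $p^{(s)}$ exactly once.
So the sum of their weights with respect to the $a_{ij}$ equals the sum of
the weights of the $p^{(s)}$, which is at most $0$. Hence at least one
$q^{(s)}$ lies in $P$, and the union bound gives $1\leq d\,|P|/r^d$.
\end{proof}

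\begin{proof}[Proof of Theorem~\ref{thm:Dimension}]
We use the generalised Hilbert-Mumford criterion of \cite{BCDR}. It states
that if a connected reductive group $G$ acts on an affine variety and
$q\in\overline{G\cdot p}$, then
$\lim_{t\to0}\lambda(t)\cdot p=\lim_{t\to\infty}\lambda(t)\cdot\tilde q$
for some one-parameter subgroup $\lambda$ and some $\tilde q\in G\cdot q$,
where both limits exist.

Let $T\in X_{\geq r}$, and apply the criterion with $p=T$ and $q=I_r$.
After moving $T$ within its orbit, we may assume that $\lambda$ is
diagonal, with weights $a_{ij}$. Then $\tilde q$ is supported on the set
$P$ of Lemma~\ref{lm:Cyclic}, so $|P|\geq r^d/d$. The common limit lies in
$Z:=\overline{G\cdot I_r}$, and $T$ differs from it by an element of the
space $V_{P^{\mathrm c}}$ of tensors supported outside $P$. Therefore
\[
X_{\geq r}\subseteq\bigcup_{|P|\geq r^d/d}G\cdot(Z+V_{P^{\mathrm c}}).
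\]
This is a finite union, and $\dim Z\leq\dim G=dn^2$. The upper bound
follows.

For the lower bound we use the pyramid that appears for $d=3$ in
\cite{Chang,BCDR}. Put $a_{ij}:=d^j$ for $i<d$. Put
$a_{dl}:=-(d-1)d^{r+1-l}$ for $l\leq r$, and $a_{dl}:=0$ for $l>r$. A
position $(j_1,\ldots,j_{d-1},l)$ has weight at most $0$ precisely when
$l\leq r$ and all $j_i\leq r+1-l$, and it has weight $0$ precisely when
moreover all $j_i=r+1-l$. So there are $\sum_{k=1}^rk^{d-1}$ positions of
weight at most $0$. Prescribe the entry $1$ at the $r$ positions of weight
$0$, and the entry $0$ at those of negative weight. Every tensor with these
entries tends to a unit tensor of size $r$ under the one-parameter subgroup
with weights $a_{ij}$. Hence $X_{\geq r}$ contains an affine subspace of
codimension $\sum_{k=1}^rk^{d-1}$.
\end{proof}

\section{Hilbert-Mumford subrank}\label{sec:HM}

In \cite{DMZ}, non-additivity of subrank is derived from the fact that a
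unit tensor is a sum of two general tensors. We place two such summands so
that they are added by a first-order degeneration.

\begin{proof}[Proof of Theorem~\ref{thm:HM}]
We regard tensors as multilinear forms on $V_1^*\times\cdots\times V_d^*$,
where $V_1^*=V_2^*=K^m\oplus K^m$ and $V_i^*=K^m$ for $i\geq3$, and we
write $z$ for the last $d-2$ arguments. For $B,C\in(K^m)^{\otimes d}$
define
\[
T\bigl((x,x'),(y,y'),z\bigr):=B(x',y,z)+(I_m-B)(x,y',z)+C(x',y',z).
\]
Then $t^{-1}T((x,tx),(y,ty),z)=I_m(x,y,z)+tC(x,y,z)$. Since $\dim V_3=m$,
the border subrank of $T$ is exactly $m$. We bound the Hilbert-Mumford
subrank for general $(B,C)$.

Suppose that $\lambda(t)\cdot T$ tends to a unit tensor
$\sum_{j=1}^re_{1j}\otimes\cdots\otimes e_{dj}$ with $r\geq1$. This limit
is fixed by $\lambda$. As $d\geq3$, its decomposition into $r$ pure tensors
is unique, so the connected group $\Gm$ fixes each term. Hence $e_{ij}$ is
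an eigenvector of some weight $a_{ij}$, and $\sum_ia_{ij}=0$ for each
$j\in[r]$. Extend these vectors to eigenbases, and let $f_{ij}\in V_i^*$ be
the dual basis vectors. For $(j_1,\ldots,j_d)\in[r]^d$ with
$\sum_ia_{ij_i}\leq0$ we then have
\begin{equation}\label{eq:Pattern}
T(f_{1j_1},\ldots,f_{dj_d})=
\begin{cases}
1&\text{if }j_1=\cdots=j_d,\\
0&\text{otherwise.}
\end{cases}
\end{equation}

For $i=1,2$, let $f'_{ij}\in K^m$ be the second component of $f_{ij}$.
Order $[r]$ by increasing $a_{ij}$, breaking ties arbitrarily, and call $j$
\emph{$i$-dependent} if $f'_{ij}$ is in the span of the $f'_{ik}$ with $k$
before $j$ in this order. We claim that no $j$ is both $1$-dependent and
$2$-dependent. Otherwise, by subtracting linear combinations of earlier
vectors from $f_{1j}$ and $f_{2j}$, we obtain vectors $\tilde f_1$ and
$\tilde f_2$ with vanishing second components. By the definition of $T$,
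\[ T(\tilde f_1,\tilde f_2,f_{3j},\ldots,f_{dj})=0. \]
On the other hand, every term in the expansion of the left-hand side has
weight at most $0$, and only the term indexed by $(j,\ldots,j)$ is
diagonal. So by \eqref{eq:Pattern} the value is $1$, a contradiction.
Hence there are $i_0\in\{1,2\}$ and $J\subseteq[r]$ with $|J|\geq r/2$ such
that the vectors $f'_{i_0j}$, $j\in J$, are linearly independent.

Set $s:=\lceil|J|/d\rceil$. For each $i\in[d]$, order $J$ by increasing
$a_{ij}$, and let $J_i$ consist of the first $s$ elements. Since
$d(s-1)<|J|$, some $j\in J$ is not among the first $s-1$ elements in any of
these orders. Thus every position in $J_1\times\cdots\times J_d$ has weight
at most $\sum_ia_{ij}=0$. By \eqref{eq:Pattern}, we have found:
\begin{itemize}
\item[$(*)$] $s$ linearly independent vectors in each $V_i^*$, where those
in $V_{i_0}^*$ have linearly independent second components, such that all
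$s^d$ values of $T$ on these vectors lie in $\{0,1\}$.
\end{itemize}

Fix vectors with the independence properties in $(*)$, and let $Y_i$ be
their span in $V_i^*$. We claim that the affine map that sends $(B,C)$ to
the restriction of $T$ to $Y_1\times\cdots\times Y_d$ is surjective. The
transpose of its linear part is the tensor product of the inclusions
$Y_i\to K^m$ for $i\geq3$ with the map
\[
Y_1\otimes Y_2\to(K^m\otimes K^m)^2,\qquad
(x,x')\otimes(y,y')\mapsto(x'\otimes y-x\otimes y',\ x'\otimes y').
\]
So it suffices to show that this map is injective. Say $i_0=1$, and write
an element of the kernel as $\sum_a(x_a,x'_a)\otimes(y_a,y'_a)$ with
linearly independent $x'_a$. The second component of its image forces all
$y'_a=0$, and then the first forces all $y_a=0$. The case $i_0=2$ is the
same with the two factors exchanged.

The vectors in $(*)$ vary in a space of dimension $s(d+2)m$, and there are
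finitely many choices for $i_0$ and for the values in $\{0,1\}$. The pairs
$(B,C)$ that satisfy $(*)$ for a given $s$ therefore form a constructible
set of codimension at least $s^d-s(d+2)m$. For general $(B,C)$ we must thus
have $s^{d-1}\leq(d+2)m$, and we conclude that
\[ r\leq2|J|\leq2ds\leq2d\,((d+2)m)^{1/(d-1)}.\qedhere \]
\end{proof}

\section{Further questions}

\begin{enumerate}
\item The two exponents in the Main Theorem differ by a factor $N$. Is the
lower one, $N/(d-N)$, correct for all $N\leq d/2$?

\item Does the Kronecker square of a general tensor of order three have
border subrank $\cO(n^{2-\delta})$ for some $\delta>0$? Our method gives
nothing here, because the linear maps can involve more parameters than the
tensor has entries.

\item For general $T\in(\CC^n)^{\otimes d}$ with $d$ fixed and $n$ large,
is $\aQ(T)<n$? This would separate asymptotic subrank from asymptotic slice
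rank. If instead $\aQ(T)=n$, then the Main Theorem shows that at least
$d/2$ copies are needed to reach a rate of $n^{1-o(1)}$ per copy.
\end{enumerate}

\end{document}
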